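\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\lc}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\D}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Matter fields from $2$-groups:\\ higher gauge theories with linear simplicity constraints}
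\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider four-dimensional theories of gravity and matter whose Lagrangian is polynomial in the matter fields, curvature, torsion and their covariant derivatives. We prove that, for nondegenerate tetrads, every such theory is classically equivalent to a $2BF$ theory of a finite-dimensional strict $2$-group, with simplicity constraints that are linear and have constant coefficients. This covers fields of any spin, the Standard Model coupled to Einstein-Cartan gravity, and the known constrained $3BF$ models, so a $3$-group is not needed in order to describe matter. Scalars and fermions become components of the connection, and the coupling constants become structure constants of the $2$-group. The homomorphism of the crossed module has rank six, and we show that no smaller rank is possible. In particular, linear constraints cannot produce Einstein-Cartan gravity from a $BF$ theory, from the Poincar\'e $2$-group, or from the Standard Model $3$-group.
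\end{abstract}

\section{Introduction}

A quantum theory of gravity which also contains the observed matter fields is still missing. The covariant branch of Loop Quantum Gravity \cite{RovelliVidotto} approaches this problem by defining the path integral as a state sum over a triangulation of spacetime. The construction has three stages:
\begin{enumerate}
\item[(1)] the classical action is split into a topological part and simplicity constraints;
\item[(2)] the gauge structure of the topological part is used to build a state sum;
\item[(3)] the constraints are implemented in that state sum.
\end{enumerate}
For pure gravity one starts from the Plebanski action \cite{Plebanski}, and arrives at the spinfoam models of \cite{EPRL,FK}. The tetrad is not a variable of that action, which makes the coupling of matter difficult.

Higher gauge theory \cite{BaezHuerta} offers more room, since one can climb the categorical ladder from groups to $2$-groups and $3$-groups. A $2$-group defines a $2BF$ action \cite{GPP,FMM}, and for the Poincar\'e $2$-group this action contains the tetrad \cite{MV2012}. Radenkovi\'c and Vojinovi\'c \cite{RV2019,RV2020} went one rung higher, arguing that a $2$-group has no place for scalars and fermions. They obtained constrained $3BF$ actions for Klein-Gordon, Dirac, Weyl and Majorana fields coupled to Einstein-Cartan gravity. This line of work has since been developed for the full Standard Model, including its symmetry breaking \cite{SV2024}, its relation to the Einstein-Cartan path integral \cite{SV2025} and its discretization \cite{SV2026}. There is also a $4$-group version \cite{MV2021}.

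In these $3BF$ models both homomorphisms and the Peiffer lifting of the $3$-group are trivial, so the $3$-group only records the fields and their transformation laws. The dynamics is supplied by nonlinear constraints, designed separately for each type of field. Masses, the Higgs potential, the Yukawa and spin-torsion couplings and the cosmological constant enter as further terms, which are neither topological nor multiplied by Lagrange multipliers. Crossed modules with a nontrivial homomorphism have recently been studied in \cite{PV2026}, partly in order to find a physical meaning for that map.

In this paper we show that stage (1) can be carried out on a lower rung, with simpler constraints, and for a much larger class of theories. Theorem \ref{th:main} states that every polynomial theory of gravity and matter is a $2BF$ theory whose only constraints set the multipliers equal to constant linear functions of the $2$-connection. Theorem \ref{th:bound} states that this fails on the rung below, and that the rank of the homomorphism $\del$ in our construction is optimal. The two approaches compare as follows:

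{\small
\begin{center}
\begin{tabular}{|l|l|l|} \hline
 & models of \cite{RV2019,RV2020,SV2024,SV2026} & Theorem \ref{th:main} \\ \hline\hline
gauge structure & $3$-group with trivial maps & $2$-group with $\rank\del=6$ \\ \hline
scalars and fermions & $0$-form multipliers & components of the connection \\ \hline
constraints & nonlinear & linear, constant coefficients \\ \hline
other terms in the action & potentials, spin coupling & none \\ \hline
coupling constants & outside the topological part & structure constants \\ \hline
scope & matter of spin at most $1$ & any spin and derivative order \\ \hline
\end{tabular}
\end{center}
}

Several ingredients have precedents. For pure gravity and supergravity, actions made of a $BF$ term and a constant quadratic form in $B$ go back to MacDowell and Mansouri \cite{MM} and Freidel and Starodubtsev \cite{FS}, see also \cite{DKS2009,DKS2011,CMS}. Placing a fermion inside a connection, multiplied by the tetrad, is the matter ansatz of unconventional supersymmetry \cite{AVZ,APZ}. There it is a restriction imposed on the fields, while here an ansatz of this kind follows from the equations of motion. The use of auxiliary fields to make an action cubic is familiar from Chern-Simons-like gravity \cite{BHMRT} and from the strictification of $L_\infty$-algebras \cite{JRSW}. Finally, general gauge theories have first-order formulations as presymplectic AKSZ models \cite{AG,DGG}, where matter is described by $0$-forms and the target need not come from a $2$-group. To our knowledge, neither of our two theorems appears in this literature.

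The paper is organized as follows. Section 2 defines polynomial theories and their equivalence, and contains two lemmas on auxiliary fields. In Section 3 we introduce linear constraints for the $2BF$ action and construct a family of $2$-groups. We then treat gravity, scalars, fermions and the Standard Model explicitly, and prove the general theorem. Section 4 turns to $3BF$ theories and establishes the lower bound. Section 5 contains our conclusions.

We use the following conventions. The indices $a,b,c,\dots$ refer to the vector representation $V=\mathbb{R}^4$ of the Lorentz group, with metric $\eta_{ab}$ of signature $(-,+,+,+)$. We set $c=\hbar=1$ and denote the Planck length by $l_p$. We fix a Lie group $K$ of internal symmetries and put $G_0=\Spin(3,1)\times K$. A \emph{module} is a finite-dimensional real $\mathbb{Z}_2$-graded representation of $G_0$. Fields have commuting components along its even directions and anticommuting components along its odd directions, and all maps between modules are even and $G_0$-equivariant. In index-free formulas, signs therefore come only from form degrees. A group with odd directions is understood as a group of Grassmann-valued points, as in \cite{RV2020}. The bracket $\pair{\ }$ is the pairing of a module with its dual.

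\section{Polynomial theories}

\subsection{Actions}

Let the spacetime $\cM_4$ carry a principal $G_0$-bundle. We denote the connection by $\alpha_0=(\omega,A)$, its curvature by $F_0=(R,F)$, and its covariant exterior derivative by $\nabla$. The space of $n$-forms with values in the bundle associated to a module $X$ is $\cA^n(X)$. The tetrad $e\in\cA^1(V)$ is always assumed to be nondegenerate. Its torsion is $T=\nabla e$, and
\begin{equation}
\vol=\frac{1}{4!}\lc_{abcd}\,e^a\wedge e^b\wedge e^c\wedge e^d\,,\qquad
\Sigma_a=\frac{1}{3!}\lc_{abcd}\,e^b\wedge e^c\wedge e^d\,.
\end{equation}
For a $1$-form $\theta=\theta_ae^a$, a $2$-form $\vartheta=\frac12\vartheta_{ab}\,e^a\wedge e^b$ and a vector $w^a$, one has
\begin{gather}
\theta\wedge\Sigma_a=\theta_a\,\vol\,,\qquad \lc_{abcd}\,\vartheta\wedge e^c\wedge e^d=2\vartheta_{ab}\,\vol\,,\label{eq:ident}\\
\D(w^a\Sigma_a)=\big(\nabla_aw^a+T^b{}_{ab}w^a\big)\vol\,.\label{eq:parts}
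\end{gather}

We collect all fields other than $e$ and $\alpha_0$ into a $0$-form $\phi\in\cA^0(X_\phi)$. This includes tensorial forms of any degree, since we identify them with their components in the frame $e^a$. Define
\begin{equation}\label{eq:jets}
j_0=\big(\phi,\,F_{0\,ab},\,T^c{}_{ab}\big)\,,\qquad \nabla j_r=j_{r+1,c}\,e^c\,.
\end{equation}
A \emph{covariant polynomial} is a $G_0$-equivariant polynomial function of $j=(j_0,\dots,j_s)$, for some finite $s$. We use the same name for a form whose frame components are of this type. A \emph{polynomial theory} is an action
\begin{equation}\label{eq:poly}
S=\int_{\cM_4}\cL\,,\qquad \cL=P(j)\,\vol\,,
\end{equation}
where $P$ is an invariant polynomial. The Standard Model coupled to Einstein-Cartan gravity is of this form. So are $N=1$ supergravity, polynomial higher-curvature gravity, and any effective Lagrangian built from finitely many covariant operators.

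\subsection{Auxiliary fields}

A \emph{change of variables} leaves the tetrad fixed, adds a covariant polynomial $1$-form to $\alpha_0$, replaces $\phi$ by a covariant polynomial, and has an inverse of the same kind. We say that $\cL$ \emph{reduces} to $\cL_0$ if, after a change of variables, the fields split into three sets $(y,\xi,\zeta)$, where $y$ are the fields of $\cL_0$, and
\begin{equation}\label{eq:reduce}
\cL=\cL_0(y)+\cQ(\xi,\xi)\,\vol+\D\cJ\,.
\end{equation}
Here $\cQ$ is a constant nondegenerate invariant quadratic form and $\cJ$ is a covariant polynomial $3$-form. The equations of motion of (\ref{eq:reduce}) are $\xi=0$ together with those of $\cL_0$. The fields $\zeta$ occur only in the total derivative, so they are pure gauge. Thus the solutions of $\cL$, modulo arbitrary shifts of $\zeta$, are in one-to-one correspondence with the solutions of $\cL_0$. This is the usual elimination of auxiliary and algebraically pure gauge fields, see for example \cite{Henneaux}. Reduction is transitive, and two theories are called \emph{equivalent} if they are connected by a chain of reductions taken in either direction.

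The constraints we will meet are overdetermined, so some care is needed with their multipliers. This is the subject of the first lemma.

\begin{lemma}\label{lem:elim}
Consider a polynomial theory with fields $y$, $\sigma_1,\dots,\sigma_n$, $\lambda_1,\dots,\lambda_n$, and
\begin{equation}
\cL=\cL_1(y,\sigma)+\sum_{i=1}^n\pair{\lambda_i,\Phi_i}\,\vol\,,\qquad
\Phi_i=M_i\sigma_i+\varphi_i(y,\sigma_1,\dots,\sigma_{i-1})\,.
\end{equation}
Here $y$ includes $e$ and $\alpha_0$, the $\varphi_i$ are covariant polynomials, and the $M_i$ are constant linear maps with equivariant left inverses $M_i^+$. Suppose that there are covariant polynomials $\bar\sigma_i(y)$ such that $\sigma=\bar\sigma(y)$ solves all equations $\Phi_i=0$, for every $y$. Then $\cL$ reduces to $\cL_1(y,\bar\sigma(y))$.
\end{lemma}

\begin{proof}
Put $\sigma_i'=M_i^+\Phi_i=\sigma_i+M_i^+\varphi_i$. These relations can be inverted recursively, so they define a change of variables. In particular, $\sigma'=0$ holds precisely when $\sigma=\bar\sigma(y)$. Split each multiplier into $\lambda_i'=M_i^T\lambda_i$ and its restriction $\lambda_i''$ to $\ker M_i^+$. Then
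\begin{equation}
\pair{\lambda_i,\Phi_i}=\pair{\lambda_i',\sigma_i'}+\pair{\lambda_i'',\Phi_i-M_i\sigma_i'}\,,
\end{equation}
and consequently
\begin{equation}
\cL=\cL_1(y,\bar\sigma(y))+\pair{\lambda',\sigma'}\,\vol+\Delta(y,\sigma',\lambda'')\,.
\end{equation}
By assumption, $\Delta$ vanishes for $\sigma'=0$. It is therefore a finite sum of terms $\Delta_k$ which are homogeneous of degree $k\geq1$ in $\sigma'$ and its derivatives. Applying Euler's identity to each of them and integrating by parts with (\ref{eq:parts}), we get
\begin{equation}
\Delta=\pair{\Xi,\sigma'}\,\vol+\D\cJ\,,\qquad \Xi=\sum_k\frac1k\,\frac{\delta\Delta_k}{\delta\sigma'}\,,
\end{equation}
where $\Xi$ and $\cJ$ are covariant polynomials. Since $\Xi$ does not depend on $\lambda'$, the shift $\lambda'\to\lambda'+\Xi$ is a change of variables. This gives (\ref{eq:reduce}) with $\xi=(\lambda'+\Xi,\sigma')$ and $\zeta=\lambda''$.
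\end{proof}

The lemma applies equally to terms $\pair{\lambda\wedge\Phi}$ with forms of complementary degrees, because the wedge product is a constant nondegenerate pairing of their frame components. The second lemma allows us to trade $0$-forms for $1$-forms.

\begin{lemma}\label{lem:forms}
(i) A $1$-form $\theta$ which satisfies $\theta\wedge e^b=0$ for all $b$ vanishes. (ii) Four $1$-forms $u^a$ satisfy
\begin{equation}\label{eq:simple}
u^a\wedge e^b-e^a\wedge u^b=0
\end{equation}
for all $a,b$ if and only if $u^a=\chi e^a$ for some $0$-form $\chi$.
\end{lemma}

\begin{proof}
The condition $\theta\wedge e^b=0$ says that $\theta$ is a multiple of $e^b$. Using two values of $b$ gives (i). For $a=b$, equation (\ref{eq:simple}) gives $u^a\wedge e^a=0$, hence $u^a=\chi_ae^a$ (no summation). For $a\neq b$ it then becomes $(\chi_a-\chi_b)\,e^a\wedge e^b=0$, so all $\chi_a$ coincide. The converse is immediate.
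\end{proof}

In frame components, Lemma \ref{lem:forms} says that two constant Lorentz-equivariant maps are injective. The first acts on $\theta_c$. The second acts on the traceless tensor $\sigma^a{}_b$ in the decomposition
\begin{equation}\label{eq:decomp}
u^a=\chi e^a+\sigma^a{}_b\,e^b\,,\qquad \sigma^a{}_a=0\,.
\end{equation}
Finite-dimensional Lorentz representations are completely reducible, so both maps have equivariant left inverses. Taking the tensor product with an identity map, we see that the same holds when the forms take values in any module.

\section{$2BF$ theory}

\subsection{Pure $2BF$ theory and linear constraints}

A strict Lie $2$-group is described by a crossed module $(H\stackrel{\del}{\to}G,\rhd)$, see \cite{BaezHuerta}. It consists of a homomorphism $\del$ and an action $\rhd$ of $G$ on $H$ by automorphisms, subject to
\begin{equation}\label{eq:axioms}
\del(g\rhd h)=g\,(\del h)\,g^{-1}\,,\qquad (\del h)\rhd h'=h\,h'\,h^{-1}\,.
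\end{equation}
By $\rank\del$ we mean the rank of the induced map $\fh\to\fg$. A $2$-connection consists of a $\fg$-valued connection $\alpha$ and an $\fh$-valued $2$-form $\beta$. Its fake curvature and the topological action \cite{GPP,FMM} are
\begin{gather}
\cF=\D\alpha+\alpha\wedge\alpha-\del\beta\,,\qquad \cG=\D\beta+\alpha\wedge^\rhd\beta\,,\\
S_{2BF}=\int_{\cM_4}\pair{B\wedge\cF}+\pair{C\wedge\cG}\,.\label{eq:2bf}
\end{gather}
We take the $2$-form $B$ in $\fg^*$ and the $1$-form $C$ in $\fh^*$. It is customary to identify these spaces with $\fg$ and $\fh$ through invariant bilinear forms, and we show in Subsection \ref{sec:family} that this can always be arranged.

We assume that $G$ contains $G_0$, that $\fg=\fg_0\oplus\fn$ as a module, and that all bundles are associated to the given $G_0$-bundle. Then $\alpha=\alpha_0+\alpha_\fn$, where $\alpha_\fn$ is a tensorial $1$-form. A \emph{linearly constrained} $2BF$ theory is the restriction of (\ref{eq:2bf}) to fields whose values lie in fixed submodules,
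\begin{equation}\label{eq:linear}
(\alpha_\fn,C)\in E_1\subset\fn\oplus\fh^*\,,\qquad (\beta,B)\in E_2\subset\fh\oplus\fg^*\,.
\end{equation}
We require that $E_1$ has a distinguished direct summand $V$, and the corresponding $1$-form is the tetrad. These constraints are linear in all the fields together. They thus differ from the linear constraints of \cite{EPRL,FK}, which involve an additional normal vector.

For our construction a special case is enough, in which the $2$-connection is unrestricted and the multipliers are given by constant linear maps $q_B$ and $q_C$:
\begin{equation}\label{eq:constrained}
S=S_{2BF}+\int_{\cM_4}\pair{\rho\wedge(B-q_B\beta)}+\pair{\nu\wedge(C-q_C\alpha_\fn)}\,.
\end{equation}
The Lagrange multipliers are the $2$-form $\rho$ and the $3$-form $\nu$. By Lemma \ref{lem:elim}, the action (\ref{eq:constrained}) reduces to the restriction of $S_{2BF}$ to $B=q_B\beta$, $C=q_C\alpha_\fn$.

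\subsection{A family of $2$-groups}\label{sec:family}

Let $U$ be a module with a distinguished summand $V$, and let $u\in\cA^1(U)$ have the tetrad as its $V$-component. Given another module $Z$, we say that a $Z$-valued $2$-form is of \emph{curvature type} if it can be written as
\begin{equation}\label{eq:curvtype}
k(F_0)+\ell(\nabla u)+m(u\wedge u)\,,
\end{equation}
with constant linear maps $k:\fg_0\to Z$, $\ell:U\to Z$ and $m:U\otimes U\to Z$. Suppose that $Z=Z_1\oplus Z_2$, and let $Q:Z^*\to Z$ be a symmetric map which sends $Z_1^*$ isomorphically onto $Z_1$ and vanishes on $Z_2^*$. For $\beta\in\cA^2(Z^*)$, consider the cubic Lagrangian
\begin{equation}\label{eq:cubic}
\cL_{\rm cub}=\Big\langle\beta\wedge\Big(k(F_0)+\ell(\nabla u)+m(u\wedge u)-\frac12Q\beta\Big)\Big\rangle\,.
\end{equation}

We associate a crossed module to these data as follows. Let $\fn=U\oplus Z$ be the Lie algebra in which $Z$ is central and
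\begin{equation}\label{eq:bracket}
[u,u']=m(u\otimes u')-m(u'\otimes u)\in Z\,.
\end{equation}
All double brackets vanish, so the Jacobi identity holds. The corresponding group $N$ is the space $U\oplus Z$ with the product
\begin{equation}
(u,z)(u',z')=\Big(u+u',\,z+z'+\frac12[u,u']\Big)\,,
\end{equation}
and $G_0$ acts on it by automorphisms. We choose
\begin{equation}\label{eq:xmod}
G=G_0\ltimes N\,,\qquad H=Z^*\,,\qquad \del h=\frac12Qh\in Z\subset N\,.
\end{equation}
The group operation in $H$ is addition. The subgroup $G_0$ acts on $H$ in the dual representation, while $N$ acts trivially. The first axiom in (\ref{eq:axioms}) holds because $Q$ is equivariant and $Z$ is central in $N$. In the second axiom both sides equal $h'$. Hence (\ref{eq:xmod}) is a crossed module, and $\rank\del=\dim Z_1$.

Write the connection as $\alpha=\alpha_0+u+z$, with $z\in\cA^1(Z)$. Using $\fg^*=\fg_0^*\oplus U^*\oplus Z^*$ and $\fh^*=Z$, we choose the simplicity constraints
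\begin{equation}\label{eq:BC}
B=\big(k^T\beta,\,0,\,\beta\big)\,,\qquad C=\ell(u)-z\,.
\end{equation}

\begin{proposition}\label{prop:cubic}
The action (\ref{eq:constrained}), with the crossed module (\ref{eq:xmod}) and the constraints (\ref{eq:BC}), reduces to the cubic theory (\ref{eq:cubic}).
\end{proposition}

\begin{proof}
By (\ref{eq:bracket}) we have $\frac12[u\wedge u]=m(u\wedge u)$, so the fake curvature is
\begin{equation}
\cF=\Big(F_0\,,\ \nabla u\,,\ \nabla z+m(u\wedge u)-\frac12Q\beta\Big)\,,\qquad \cG=\nabla\beta\,.
\end{equation}
Substituting (\ref{eq:BC}) gives
\begin{align}
\pair{B\wedge\cF}&=\Big\langle\beta\wedge\Big(k(F_0)+\nabla z+m(u\wedge u)-\frac12Q\beta\Big)\Big\rangle\,,\\
\pair{C\wedge\cG}&=\big\langle\beta\wedge\big(\ell(\nabla u)-\nabla z\big)\big\rangle-\D\pair{C\wedge\beta}\,.
\end{align}
The terms with $\nabla z$ cancel, and the sum is $\cL_{\rm cub}-\D\pair{C\wedge\beta}$. This has the form (\ref{eq:reduce}) with $\zeta=z$.
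\end{proof}

The integration by parts in this proof is the one that relates Poincar\'e $BF$ theory to the $2BF$ theory of the Poincar\'e $2$-group \cite{GT}.

We now show how to obtain invariant bilinear forms, using the $T^*$-extension of a Lie algebra \cite{Bordemann}. The algebra of $\hat G=G\ltimes\fg^*$ has the nondegenerate invariant symmetric form which pairs $\fg$ with $\fg^*$. Regard $\fg_0^*\subset\fg^*$ as the annihilator of the ideal $\fn$, and put
\begin{equation}
\mathfrak{i}=Z_1\oplus\fg_0^*\subset\hat\fg\,.
\end{equation}
This subspace is invariant under $G$. For $\theta\in\fg^*$ and $z\in Z_1$, the bracket $[\theta,z]$ is the functional $x\mapsto\theta([z,x])$. It vanishes on $\fn$, so it lies in $\fg_0^*$, and it vanishes identically if $\theta\in\fg_0^*$. Therefore $\mathfrak i$ is an Abelian ideal, and it exponentiates to a normal vector subgroup of $\hat G$. Define
\begin{equation}
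\mathfrak{e}=\mathfrak{i}\oplus Z_2^*\,,\qquad \hat H=\mathfrak{e}\oplus\mathfrak{e}^*\,,
\end{equation}
where $\hat G$ acts on $\mathfrak i$ by conjugation and on $Z_2^*$ through its quotient $G_0$. Let $\hat\del$ be the projection of $\hat H$ onto $\mathfrak i$. It is equivariant and its image acts trivially on $\hat H$, so we have a crossed module. The pairing of $\mathfrak e$ with $\mathfrak e^*$ is a nondegenerate invariant symmetric form on $\hat\fh$.

The projection $\hat\fg\to\fg$ and the map $\hat\fh\to Z_1\oplus Z_2^*\to\fh$, given by $(z_1,\lambda)\mapsto(2Q^{-1}z_1,\lambda)$, intertwine the two crossed modules. They therefore send $(\hat\cF,\hat\cG)$ to $(\cF,\cG)$. If we constrain $\hat B$ and $\hat C$ to be the pullbacks of (\ref{eq:BC}), the action is unchanged, and the additional components of the $2$-connection drop out. All the constructions below can thus be realized with invariant bilinear forms, at the cost of increasing $\rank\del$ by $\dim\fg_0$.

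\subsection{General relativity}

The examples will all be based on Lagrangians of the form
\begin{equation}\label{eq:quartic}
\cL=\pair{\cK\wedge(u\wedge u)}+\pair{\lambda\wedge\Phi}\,,
\end{equation}
where $\cK\in\cA^2((U\otimes U)^*)$ and $\Phi$ are of curvature type, and $\lambda$ is a multiplier $2$-form. The first term can be any invariant combination of monomials of the types $u^4$, $u^2F_0$ and $u^2\nabla u$. Introduce two more $2$-forms, $v$ in $(U\otimes U)^*$ and $w$ in $U\otimes U$, and put
\begin{equation}\label{eq:vw}
\cL_{\rm cub}=\pair{v\wedge(u\wedge u)}+\pair{\cK\wedge w}+\pair{\lambda\wedge\Phi}-\pair{v\wedge w}\,.
\end{equation}
This is of the form (\ref{eq:cubic}) with $\beta=(v,w,\lambda)$. It reduces to (\ref{eq:quartic}), since
\begin{equation}
\cL_{\rm cub}=\cL-\pair{(v-\cK)\wedge(w-u\wedge u)}\,.
\end{equation}
By Proposition \ref{prop:cubic}, every Lagrangian (\ref{eq:quartic}) thus determines a linearly constrained $2BF$ theory which reduces to it.

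For pure gravity we take $U=V$, no multiplier $\lambda$, and
\begin{equation}\label{eq:GR}
\cL_{\rm grav}=\frac{1}{32\pi l_p^2}\,\lc_{abcd}\Big(R^{ab}-\frac{\Lambda}{6}\,e^a\wedge e^b\Big)\wedge e^c\wedge e^d=\frac{R^{ab}{}_{ab}-2\Lambda}{16\pi l_p^2}\,\vol\,.
\end{equation}
In this case $\fn$ is a central extension of the translations, of the Maxwell type considered in \cite{DKS2011}, and $\Lambda$ appears among its structure constants. The relation $w^{ab}=e^a\wedge e^b$, which is the usual simplicity constraint, has become the equation of motion for $v$. It states that one component of the fake curvature vanishes.

\subsection{Klein-Gordon theory}\label{sec:KG}

To include a set of $0$-forms $\chi$ with values in a module $X$, we take
\begin{equation}\label{eq:Umatter}
U=V\oplus(X\otimes V)\,,\qquad \Phi^{ab}=u^a\wedge e^b-e^a\wedge u^b\,,
\end{equation}
where $u^a$ now denotes the second component of the $U$-valued form. By Lemmas \ref{lem:elim} and \ref{lem:forms}, the Lagrangian (\ref{eq:quartic}) reduces to its first term, evaluated at $u^a=\chi e^a$. If $\varphi$ is a component of $\chi$, we write $u^a[\varphi]$ for the corresponding component of $u^a$. It is an independent $1$-form, which becomes $\varphi\, e^a$ only after the reduction.

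An invariant polynomial of degree at most four can be written as $W(\chi)=\sum_{n=0}^4W_n(\chi^{\otimes n})$, with invariant linear maps $W_n$. The $4$-form
\begin{equation}
\begin{aligned}
\cV[W]=\frac{1}{4!}\lc_{abcd}\Big(&W_0\,e^a\wedge e^b\wedge e^c\wedge e^d+W_1(u^a)\wedge e^b\wedge e^c\wedge e^d+W_2(u^a\wedge u^b)\wedge e^c\wedge e^d\\
&+W_3(u^a\wedge u^b\wedge u^c)\wedge e^d+W_4(u^a\wedge u^b\wedge u^c\wedge u^d)\Big)
\end{aligned}
\end{equation}
is quartic in the $1$-forms, and reduces to $W(\chi)\,\vol$.

For a scalar multiplet $\phi$ with an invariant scalar product, we choose $\chi=(\phi,\Pi^a)$ and
\begin{equation}\label{eq:KG}
\cL_{\rm scal}=-\frac16\lc_{abcd}\Big(2\,\nabla u^b[\phi]\wedge u^c[\Pi^a]+\nabla u^b[\Pi^a]\wedge u^c[\phi]\Big)\wedge e^d+\cV\Big[\frac12\Pi_a\Pi^a\Big]\,,
\end{equation}
where the scalar product is implied. On $u^a=\chi e^a$ we have
\begin{equation}\label{eq:nablau}
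\nabla u^b=\nabla\chi\wedge e^b+\chi T^b\,.
\end{equation}
Using (\ref{eq:ident}) and (\ref{eq:parts}), the first term of (\ref{eq:KG}) becomes
\begin{equation}
-\big(2\,\Pi^a\nabla_a\phi+\phi\,\nabla_a\Pi^a+T^b{}_{ab}\,\phi\,\Pi^a\big)\vol=-\Pi^a\nabla_a\phi\;\vol-\D(\phi\,\Pi^a\Sigma_a)\,.
\end{equation}
The relative factor $2$ in (\ref{eq:KG}) was chosen so that the torsion is absorbed into the total derivative. Completing the square in $\Pi^a$, we see that $\cL_{\rm scal}$ reduces to $-\frac12\nabla_a\phi\,\nabla^a\phi\;\vol$. A mass term and a self-interaction are included by subtracting $\cV[W]$.

\subsection{Dirac, Weyl and Majorana fields}

For fermions we let $\chi=\psi$ take values in an odd module of spinors, and choose
\begin{equation}\label{eq:Dirac}
\cL_{\rm ferm}=\frac{i}{12}\lc_{abcd}\Big(u^c[\bar\psi]\,\gamma^a\wedge\nabla u^b[\psi]-\nabla u^b[\bar\psi]\,\gamma^a\wedge u^c[\psi]\Big)\wedge e^d\,,
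\end{equation}
with $\{\gamma_a,\gamma_b\}=-2\eta_{ab}$. After substituting (\ref{eq:nablau}), both terms contain $\bar\psi\gamma^a\psi\,T^b\wedge e^c\wedge e^d$, with opposite signs. By (\ref{eq:ident}), what remains is
\begin{equation}
\frac i2\big(\bar\psi\gamma^a\nabla_a\psi-\nabla_a\bar\psi\,\gamma^a\psi\big)\vol\,.
\end{equation}
This is the Dirac Lagrangian with the full connection $\omega$. Together with (\ref{eq:GR}) it gives the Einstein-Cartan-Dirac theory, including the equation which relates torsion to spin, so no separate spin coupling has to be added. Weyl and Majorana fields are obtained by restricting $\psi$ to the appropriate submodule. Their mass terms, like the Dirac mass, are quadratic terms in $W$.

\subsection{Yang-Mills theory and the Standard Model}\label{sec:SM}

Let $I,J$ label the generators of $K$, and let $g_{IJ}$ be a nondegenerate invariant form containing the gauge couplings. We take $\chi=f_I^{ab}=-f_I^{ba}$ and
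\begin{equation}\label{eq:YM}
\cL_{\rm YM}=-\frac14\lc_{abcd}\,F^I\wedge u^c[f_I^{ab}]\wedge e^d+\cV\Big[\frac14g^{IJ}f_{I\,ab}f_J^{ab}\Big]\,.
\end{equation}
By (\ref{eq:ident}), the first term becomes $-\frac12f_I^{ab}F^I_{ab}\,\vol$. Completing the square in $f$ gives the Yang-Mills Lagrangian $-\frac14g_{IJ}F^I_{ab}F^{J\,ab}\,\vol$.

We can now combine all sectors, with $\chi=(\phi,\Pi^a,f_I^{ab},\psi)$:
\begin{equation}\label{eq:SM}
\cL=\cL_{\rm grav}+\cL_{\rm scal}+\cL_{\rm ferm}+\cL_{\rm YM}-\cV[W]+\pair{\lambda_{ab}\wedge\Phi^{ab}}\,.
\end{equation}
Here $W(\phi,\psi)$ is any invariant polynomial of degree at most four. Choose $K=SU(3)\times SU(2)\times U(1)$, one Higgs doublet and three generations of fermions, and let $W$ be the sum of the Higgs potential and the Yukawa terms. Then (\ref{eq:SM}) reduces to the Standard Model coupled to Einstein-Cartan gravity.

Since (\ref{eq:SM}) is of the form (\ref{eq:quartic}), its $2$-group and constraints can be read off from (\ref{eq:vw}), (\ref{eq:bracket}), (\ref{eq:xmod}) and (\ref{eq:BC}). The gauge couplings, the Higgs parameters, the Yukawa matrices and $\Lambda$ occur only in the terms of type $u^4$. They are therefore contained in the map $m$, that is, in the structure constants of $N$.

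\subsection{Arbitrary polynomial theory}

The preceding examples relied on the low order of the Lagrangian, and made no attempt to keep $\rank\del$ small. Both limitations can be removed.

\begin{theorem}\label{th:main}
Let $\cL_0=P(j)\,\vol$ be a polynomial theory with fields in the module $X_\phi$, where $j=(j_0,\dots,j_s)$ and $\deg P\leq p$, $p\geq1$. Then there is a finite-dimensional crossed module, and a $2BF$ action (\ref{eq:constrained}) with linear constraints, which reduces to $\cL_0$. Moreover:
\begin{enumerate}
\item[(a)] $G=G_0\ltimes N$ with $N$ two-step nilpotent, $H$ is Abelian, and $\rank\del=6$;
\item[(b)] the maps $q_B$, $q_C$ and $\del$ depend only on $G_0$, $X_\phi$, $s$ and $p$, while the coefficients of $P$ enter linearly, as structure constants of $N$.
\end{enumerate}
Conversely, every linearly constrained $2BF$ theory is a polynomial theory.
\end{theorem}

\begin{proof}
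Let $X=X_0\oplus\dots\oplus X_s$ be the module in which $j$ takes values. We denote its elements by $\chi=(\chi_0,\dots,\chi_s)$, with $\chi_0=(\phi,f_{ab},t^c{}_{ab})$ following the pattern of (\ref{eq:jets}). Write
\begin{equation}
P(\chi)=\sum_{n=0}^pP_n(\chi^{\otimes n})\,,
\end{equation}
with invariant linear maps $P_n:X^{\otimes n}\to\mathbb{R}$. We take
\begin{equation}
U=\bigoplus_{n=0}^pX^{\otimes n}\otimes V\,,\qquad u=(u_0^a,u_1^a,\dots,u_p^a)\,,\qquad u_0^a=e^a\,.
\end{equation}
As before, $u^a[\,\cdot\,]$ denotes a component of $u_1^a$. Introduce the following $2$-forms, where the wedge product includes the tensor product of the values:
\begin{align}
\Phi_n^{ab}&=u_{n+1}^a\wedge e^b-u_n^a\wedge u_1^b\,,&&0\leq n<p\,,\label{eq:Phin}\\
\Phi_F&=F_0-\tfrac12\,u^a[f_{ab}]\wedge e^b\,,\label{eq:PhiF}\\
\Phi_T^c&=\nabla e^c-\tfrac12\,u^a[t^c{}_{ab}]\wedge e^b\,,\label{eq:PhiT}\\
\Psi_r^a&=\nabla u^a[\chi_r]-u^c[\chi_{r+1,c}]\wedge e^a-\tfrac12\,u^b[\chi_r]\wedge u^c[t^a{}_{bc}]\,,&&0\leq r<s\,,\label{eq:Psi}\\
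Y^{ab}&=e^a\wedge e^b+\tfrac{1}{24}\,\lc^{ab}{}_{cd}\sum_{n=0}^pP_n(u_n^c)\wedge e^d\,.\label{eq:Y}
\end{align}
All of them are of curvature type. Let $\Phi$ be the collection (\ref{eq:Phin})--(\ref{eq:Psi}), let $Z_2$ be the module in which it takes values, and let $Z_1=\Lambda^2V$ be that of $Y$. With $\beta=(v_{ab},\lambda)$, consider
\begin{equation}\label{eq:general}
\cL_{\rm cub}=v_{ab}\wedge Y^{ab}-\frac12\,v_{ab}\wedge v^{ab}+\pair{\lambda\wedge\Phi}\,.
\end{equation}
This is of the form (\ref{eq:cubic}), so by Proposition \ref{prop:cubic} it is the reduction of an action (\ref{eq:constrained}). Property (a) holds because $\dim Z_1=6$. The maps $k$ and $\ell$ only pick out the terms $F_0$, $\nabla e^c$ and $\nabla u^a[\chi_r]$ in (\ref{eq:PhiF})--(\ref{eq:Psi}), and $Q$ only raises indices. The polynomial $P$ appears only in (\ref{eq:Y}), where it is part of $m$. This proves (b).

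It remains to show that (\ref{eq:general}) reduces to $\cL_0$. Completing the square in $v$ reduces it to
\begin{equation}\label{eq:YY}
\frac12\,Y_{ab}\wedge Y^{ab}+\pair{\lambda\wedge\Phi}\,.
\end{equation}
Decompose $u_1^a=\chi e^a+\sigma^a{}_be^b$ as in (\ref{eq:decomp}), and put $y=(e,\alpha_0,\phi)$, where $\phi$ is the first component of $\chi_0$. We order the remaining components of $u$, and pair them with the constraints, as follows:
\begin{equation}\label{eq:order}
\begin{gathered}
(\sigma,\Phi_0)\,,\quad(f,\Phi_F)\,,\quad(t,\Phi_T)\,,\quad(\chi_1,\Psi_0)\,,\ \dots,\ (\chi_s,\Psi_{s-1})\,,\\
(u_2,\Phi_1)\,,\ \dots,\ (u_p,\Phi_{p-1})\,.
\end{gathered}
\end{equation}
Each constraint depends only on $y$, on the variable paired with it, and on the earlier variables. The paired variable enters in the following way:
\begin{itemize}
\item $\Phi_0$ is the left-hand side of (\ref{eq:simple}), which is independent of $\chi$ and injective in $\sigma$ by Lemma \ref{lem:forms}(ii);
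\item $f$ and $t$ enter through the terms $-\frac12f_{ab}\,e^a\wedge e^b$ and $-\frac12t^c{}_{ab}\,e^a\wedge e^b$, which determine them;
\item $\chi_{r+1}$ and $u_{n+1}$ enter through the terms $-\chi_{r+1,c}\,e^c\wedge e^a$ and $u_{n+1}^a\wedge e^b$, which are injective by Lemma \ref{lem:forms}(i).
\end{itemize}
In frame components these are constant maps with equivariant left inverses, so the constraints have the form required in Lemma \ref{lem:elim}.

Next, for arbitrary $y$, put
\begin{equation}\label{eq:solution}
u_n^a=j(y)^{\otimes n}\,e^a\,,\qquad 0\leq n\leq p\,.
\end{equation}
Then $\Phi_n$, $\Phi_F$ and $\Phi_T$ vanish by inspection, while (\ref{eq:jets}) gives
\begin{equation}
\Psi_r^a=\big(\nabla j_r-j_{r+1,c}\,e^c\big)\wedge e^a+j_r\Big(T^a-\frac12T^a{}_{bc}\,e^b\wedge e^c\Big)=0\,.
\end{equation}
By Lemma \ref{lem:elim}, the Lagrangian (\ref{eq:YY}) therefore reduces to its first term, evaluated on (\ref{eq:solution}). There we have
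\begin{equation}
Y^{ab}=e^a\wedge e^b+\frac{P(j)}{24}\,\lc^{ab}{}_{cd}\,e^c\wedge e^d\,.
\end{equation}
The square of each of the two terms is proportional to $e_a\wedge e_b\wedge e^a\wedge e^b$, which vanishes because $e_a\wedge e^a=0$. Only the cross term survives:
\begin{equation}
\frac12\,Y_{ab}\wedge Y^{ab}=\frac{P(j)}{24}\,\lc_{abcd}\,e^a\wedge e^b\wedge e^c\wedge e^d=\cL_0\,.
\end{equation}

For the converse, note that the restriction of (\ref{eq:2bf}) to (\ref{eq:linear}) is an invariant polynomial in $F_0$, in tensorial forms, and in their covariant exterior derivatives. Expanding all forms in the frame $e^a$ brings it to the form (\ref{eq:poly}).
\end{proof}

\section{$3BF$ theory}

\subsection{Pure and constrained $3BF$ theory}

A Lie $2$-crossed module $(L\stackrel{\delta}{\to}H\stackrel{\del}{\to}G,\rhd,\{\_\,,\_\})$ contains, in addition, a group $L$, a homomorphism $\delta$ and the Peiffer lifting, see \cite{MartinsPicken,RV2019} for the axioms. We will only use the fact that, at the level of algebras, $\del$ and $\delta$ are linear, the Peiffer lifting is bilinear, and all three are equivariant. The $3$-connection includes an $\fl$-valued $3$-form $\gamma$. The curvature $\cF$ is the same as before, while
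\begin{equation}
\cG=\D\beta+\alpha\wedge^\rhd\beta-\delta\gamma\,,\qquad \cH=\D\gamma+\alpha\wedge^\rhd\gamma+\{\beta\wedge\beta\}\,.
\end{equation}
With an $\fl^*$-valued $0$-form $D$, the topological action is
\begin{equation}\label{eq:3bf}
S_{3BF}=\int_{\cM_4}\pair{B\wedge\cF}+\pair{C\wedge\cG}+\pair{D\,\cH}\,.
\end{equation}

The models of gravity and matter in \cite{RV2019,RV2020,SV2024,SV2026} add to (\ref{eq:3bf}) invariant polynomials in tensorial forms, their covariant derivatives and the curvature. They are thus polynomial theories, and by Theorem \ref{th:main} each of them is the reduction of a linearly constrained $2BF$ theory. The same argument applies to any action of this kind based on a higher $n$-group. As far as the classical dynamics with nondegenerate tetrad is concerned, no rung above the second produces a new theory.

\subsection{Lower bound for the rank}

It is natural to ask if one can descend further, or keep the trivial maps of the earlier models while making the constraints linear. We define a \emph{linearly constrained} $3BF$ theory by imposing (\ref{eq:linear}) and restricting $D$ and $\gamma$ to submodules of $\fl^*$ and $\fl$. This includes the $2BF$ theories, for which $L$ is trivial, and the $BF$ theories, for which $H$ is trivial as well.

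\begin{theorem}\label{th:bound}
Consider a linearly constrained $3BF$ theory with trivial Peiffer lifting. Suppose that it is equivalent to Einstein-Cartan gravity with any cosmological constant, either pure or coupled to matter as in Subsection \ref{sec:SM}, with a scalar potential that has a critical point. Then $\del\fh$ contains a Lorentz submodule isomorphic to $\Lambda^2V$. In particular, $\rank\del\geq6$.
\end{theorem}

\begin{proof}
We call a configuration of a polynomial theory, defined on some region of spacetime, a \emph{symmetric background} if its bosonic fields are real-valued, its fermionic fields vanish, and:
\begin{enumerate}
\item[(i)] at every point, all the $j_r$ are invariant under $\Spin(3,1)$;
\item[(ii)] the action is stationary under all compactly supported variations which leave the tetrad fixed.
\end{enumerate}
The equation of motion for the tetrad is not required. Condition (i) implies that every covariant polynomial has Lorentz-invariant values. Since $\Lambda^3V^*$ contains no nonzero invariants, every covariant polynomial $3$-form with real values vanishes on such a background.

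We first show that equivalence preserves the existence of a symmetric background on which $\cL$ does not vanish identically. A change of variables preserves (i) because it is equivariant, and (ii) because it is local, invertible and leaves $e$ fixed. For a Lagrangian of the form (\ref{eq:reduce}), condition (ii) holds if and only if $\xi=0$ and $y$ satisfies (ii) for $\cL_0$. Hence a symmetric background of $\cL$ gives one of $\cL_0$ by dropping $\xi$ and $\zeta$, and one of $\cL_0$ gives one of $\cL$ by setting $\xi=\zeta=0$. In both cases $\cJ=0$, so the two Lagrangians are equal.

Next, Einstein-Cartan gravity has such a background. Take a tetrad of constant curvature $\kappa$ and its Levi-Civita connection, so that $T=0$ and $R^{ab}=\kappa\,e^a\wedge e^b$. Set $A=0$ and $\psi=0$, and let the scalars be constant at a critical point $\phi_*$ of the potential. Then (i) holds. The spin and gauge currents vanish, so the equations for $\omega$, $A$ and the matter fields are satisfied, which is (ii). The Lagrangian is
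\begin{equation}
\Big(\frac{12\kappa-2\Lambda}{16\pi l_p^2}-W(\phi_*)\Big)\vol\,,
\end{equation}
and it is nonzero for all but one value of $\kappa$.

It follows that the $3BF$ theory also has a symmetric background with $\cL\neq0$ at some point. Split its Lagrangian as $\cL=\cL^{(1)}+\cL^{(2)}$, according to the degree in the fields $(B,\beta,\gamma)$:
\begin{align}
\cL^{(1)}&=\pair{B\wedge(\D\alpha+\alpha\wedge\alpha)}+\pair{C\wedge\cG}+\pair{D\,(\D\gamma+\alpha\wedge^\rhd\gamma)}\,,\\
\cL^{(2)}&=-\pair{B\wedge\del\beta}+\pair{D\,\{\beta\wedge\beta\}}\,.
\end{align}
Multiply $(B,\beta,\gamma)$ by $1+\tau$, where $\tau$ is a compactly supported function. This variation respects the constraints, because they are linear and relate only forms of equal degree. It also leaves the tetrad fixed. To first order in $\tau$, the Lagrangian changes by
\begin{equation}
\tau\big(\cL^{(1)}+2\cL^{(2)}\big)+\D\tau\wedge\big(\pair{D\,\gamma}-\pair{C\wedge\beta}\big)\,.
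\end{equation}
The $3$-form in the last parentheses is a covariant polynomial, so it vanishes on the background. Condition (ii) then gives $\cL^{(1)}=-2\cL^{(2)}$, and hence
\begin{equation}
\cL=\pair{B\wedge\del\beta}-\pair{D\,\{\beta\wedge\beta\}}\,.
\end{equation}
For a trivial Peiffer lifting, we conclude that $\del\beta\neq0$ at some point. By (i), the frame components $(\del\beta)_{ab}$ at that point define a nonzero Lorentz-equivariant map $\Lambda^2V\to\del\fh$. The real representation $\Lambda^2V$ is the adjoint representation of the simple algebra $\mathfrak{so}(3,1)$, so it is irreducible, and the map is injective.
\end{proof}

Theorem \ref{th:bound} excludes every ordinary $BF$ theory. It also excludes the Poincar\'e $2$-group of \cite{MV2012} and the $3$-groups of \cite{RV2019,RV2020,SV2024,SV2026}, all of which have trivial $\del$ and trivial Peiffer lifting. Thus the nonlinearity of the constraints in those models is unavoidable. Together with Theorem \ref{th:main}, it shows that six is the smallest rank for which a linearly constrained $2BF$ theory describes Einstein-Cartan gravity, and that this rank already suffices for any polynomial matter coupling.

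\section{Conclusions}

Let us recapitulate. In Section 2 we defined polynomial theories and their equivalence, and showed how a $0$-form can be replaced by a constrained $1$-form. In Section 3 we attached a strict $2$-group to cubic actions of $1$-forms and $2$-forms, and used it to describe gravity, scalars, fermions and the Standard Model. We then proved that, up to equivalence, the linearly constrained $2BF$ theories are exactly the polynomial theories. In Section 4 we found that this class contains the known $3BF$ models, and that linear constraints require a nontrivial homomorphism $\del$ or a nontrivial Peiffer lifting.

These results change the division of work in stage (1) of the spinfoam programme. All nonlinearity now belongs to the topological action, and the constraints only select a linear subspace of its fields. The tetrad, the gauge fields and the matter fields are parts of one connection. The action contains no $0$-forms, no inverse tetrad and no Hodge dual, so after the constraints are solved its variables are naturally assigned to the edges and triangles of a triangulation.

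The results also have limits. The equivalence is classical and local, it ignores boundary terms, and it assumes a nondegenerate tetrad. The constraints need not preserve the gauge symmetry of the topological action beyond $G_0$, and in this respect they resemble those of the $3BF$ models \cite{SV2024}. The $2$-groups are large and not reductive, and we have optimized only $\rank\del$, not their dimension. Finally, since every polynomial theory can be obtained, the existence of a $2$-group formulation does not by itself restrict the matter content or the couplings. Any such restriction must come from an additional principle which selects the $2$-group.

Several problems remain open. One is to find the smallest $2$-group for the Standard Model. Another is to carry out stages (2) and (3) for the crossed modules (\ref{eq:xmod}). There one may be able to use the explicit representation theory of two-step nilpotent groups, but one will also have to fix the shift symmetries of the fields $\zeta$. It would then be interesting to compare the resulting path integral with the one defined in \cite{SV2026}.

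\end{document}
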